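\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,top=3cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate,1]{label=(\roman*),font=\normalfont}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rk}[Thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\Xbf}{\mathbf{X}}
\newcommand{\Zbf}{\mathbf{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\vglue30pt
\centerline{\Large\bf Signed growth-fragmentations in half-planar excursions:}
\smallskip
\centerline{\Large\bf a short proof}

\bigskip\bigskip

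{\leftskip=2truecm \rightskip=2truecm \baselineskip=15pt \small
\noindent{\slshape\bfseries Summary.}
Slice at heights a half-planar excursion with spectrally negative stable real part and Brownian imaginary part. Da Silva proved that the displacements of the pieces form a signed growth-fragmentation, whose positive part belongs to the family of Bertoin, Budd, Curien and Kortchemski. We give a short proof of this theorem. It rests on one many-to-one formula, read off Bismut's description of It\^o's measure, and on one identity between Laplace exponents. It applies to every non-monotone strictly stable process of index $\alpha\in(0,2)$, and gives the killing rates of the cells of both signs.
\par}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

In a growth-fragmentation \cite{Ber}, the sizes of cells evolve as independent copies of a Markov process, and each negative jump creates a new cell carrying the lost mass. Bertoin, Budd, Curien and Kortchemski \cite{BBCK} singled out a family of such processes, indexed by $\theta\in(\frac12,\frac32]$, which arises from random planar maps. In the \emph{signed} version of the model \cite{AD,DS}, positive jumps also create cells, and these have negative size.

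Consider an excursion from $0$ to $z$ in the upper half-plane, with $\alpha$--stable real part and Brownian imaginary part. Above each level $a$ it makes countably many excursions, and the \emph{size} of each is its horizontal displacement. The main result of Da Silva \cite[Section 6.6]{DS} concerns the spectrally negative case with $1<\alpha<2$. It states that the sizes form an explicit signed growth-fragmentation as $a$ increases, and that removing the negative cells leaves the process of \cite{BBCK} with $\theta=\alpha/2$. Theorem \ref{thm:main} below contains both assertions.

\bigskip

The proof in \cite{DS} follows Le Gall and Riera \cite{LGR} and A\"id\'ekon and Da Silva \cite{AD}. A many-to-one formula shows that the locally largest fragment is a stable process tilted by a power function, and Lamperti's representation identifies the tilted process. We keep this outline and simplify it in four ways.
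\begin{enumerate}
\item We obtain the many-to-one formula from Bismut's description, by dividing by the duration of the marked piece. The formula records the pieces that split off as a Poisson measure. It therefore gives at once the law of the locally largest fragment, the law of its offspring, and the fact that sizes do not vanish. We need no local time at level $a$, no duality for L\'evy processes and no separate branching property.
\item We stay under the $\sigma$--finite excursion measure until these laws are known, and then condition on $z$ by scaling. This removes the continuity arguments in $z$.
\item We define the generation of a piece directly, as the number of splittings at which its ancestor was the smaller half. Its finiteness replaces both the construction of the locally largest point and the proof that the cells exhaust the pieces.
\item We find the killing rate by evaluating the cumulant function at $1$, where conservation of mass cancels the only hard integral. This replaces an analytic continuation of incomplete beta functions. The same identity recognises the family of \cite{BBCK}, so the martingales and the spinal decomposition of \cite[Sections 3--5]{DS} are neither used nor reproved.
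\end{enumerate}
Besides textbook facts, we quote the Lamperti representation of a killed stable process and the characterisation of a positive growth-fragmentation by its cumulant function. The proof in \cite{DS} relies on both as well.

\bigskip

\textbf{Related work.} The case $\alpha=2$, which we do not treat, is the theorem of \cite{AD}. There too the positive part is recognised through its cumulant function; see also \cite{BCR}. Higher dimensions are studied in \cite{DSP}. Bismut's description serves in \cite{AD,DS} to exclude loops, and in \cite{DS} to describe the branch towards a uniform time. Reaching the locally largest fragment through a uniform time is in the spirit of the work of Da Silva, Powell and Watson on cone excursions \cite{DSPW}. The one-dimensional identity \eqref{eq:1d} is a classical kind of spinal decomposition of the Brownian tree; compare \cite{DLG}.

\bigskip

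Section \ref{sec:setup} defines the excursions and the cell system. Section \ref{sec:tilt} writes the driving process as a tilted stable process, and Section \ref{sec:slicing} finds the same tilted process inside the excursion. The theorem is stated and deduced in Section \ref{sec:main}.

\section{Excursions and cell systems}\label{sec:setup}

\subsection{Stable half-planar excursions}

Fix $\alpha\in(0,2)$ and $\rho\in(0,1)$ with $\alpha\rho\le1$ and $\alpha(1-\rho)\le 1$. Put $\theta=\alpha/2$, $\rho_+=\rho$, $\rho_-=1-\rho$, and
\[
\phi_\beta(\lambda)=|\lambda|^\beta\e^{-i\pi\beta(\rho-1/2)\sgn\lambda},\qquad
\nu(w)=\frac{c_{\sgn w}}{|w|^{1+\theta}},\qquad
c_\pm=\frac{\Gamma(1+\theta)}{\pi}\sin(\pi\theta\rho_\pm).
\]
Then $\phi_\theta$ is the characteristic exponent of the stable process $S$ with L\'evy density $\nu$. Since $\theta<1$, this process is the absolutely convergent sum of its jumps.

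Let $X$ be the $\alpha$--stable process with characteristic exponent $\phi_\alpha/8$. It is spectrally negative exactly when $\alpha\rho=1$. The factor $1/8$ is a choice of unit: another constant would only change the height parameter in Theorem \ref{thm:main} linearly.

\bigskip
\noindent\textbf{It\^o's measure.}
Let $n$ be It\^o's measure of positive Brownian excursions $y$, with duration $R$, normalised by $n(R\in\dd r)=\sqrt{2/\pi}\,r^{-3/2}\dd r$. Thus $n(1-\e^{-qR})=\sqrt{8q}$. The measure $n$ is invariant under time reversal, and the local minima of $y$ have distinct heights $n$--a.e. We use two classical descriptions \cite[Chapters VI and XII]{RY}.
\begin{itemize}
\item[(I)] (It\^o) Run a Brownian motion from $a$ until it hits $0$. Its excursions above its running infimum, indexed by the value $b\in(0,a)$ of that infimum, form a Poisson measure with intensity $\frac12\dd b\,n(\dd y)$.
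\item[(B)] (Bismut) Under the measure $\mathbf 1_{\{0\le t\le R\}}\dd t\,n(\dd y)$, the height $y(t)$ is distributed as a multiple of Lebesgue measure on $(0,\infty)$. Given $y(t)=h$, the paths $y(t-\cdot)$ and $y(t+\cdot)$ are independent Brownian motions run from $h$ until they hit $0$.
\end{itemize}

\noindent\textbf{Conditioning on the size.}
Define a measure $\n$ on paths $u=(x,y)$ by taking $y$ under $n$ and letting $x$ be an independent copy of $X$ run up to time $R$. The \emph{size} of $u$ is $\Delta u=x(R)$. Its distribution under $\n$ is the L\'evy measure of $X$ time-changed by a subordinator with Laplace exponent $\sqrt{8q}$. That process has characteristic exponent $\sqrt{\phi_\alpha}=\phi_\theta$, so $\Delta u$ has density $\nu$.

Let $p_r$ be the density of $X_r$. For $z\ne0$, the law $\gamma_z$ of the excursion from $0$ to $z$ is obtained as follows. Choose the duration with density proportional to $r^{-3/2}p_r(z)$. Then take independently a bridge of $X$ from $0$ to $z$ and a Brownian excursion, both with that duration. By construction,
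\begin{equation}\label{eq:disint}
\n=\int_\R\nu(z)\,\gamma_z\,\dd z,
\end{equation}
and for $c>0$,
\begin{equation}\label{eq:scaling}
\gamma_{cz}\ \text{is the image of}\ \gamma_z\ \text{under}\ (x,y)\mapsto\big(c\,x(c^{-\alpha}\cdot),\,c^{\theta}y(c^{-\alpha}\cdot)\big).
\end{equation}

\noindent\textbf{Blocks.}
A \emph{block at level} $a\ge0$ is a connected component $I=(g,d)$ of $\{y>a\}$. It carries the excursion $u_I=(u(g+t)-u(g))_{0\le t\le d-g}$, whose size we denote by $\Delta I=x(d)-x(g)$. Our object of study is the multiset
\[
\Xbf(a)=\{\{\Delta I,\ I\text{ a block at level }a\}\},\qquad a\ge0.
\]

\subsection{The signed cell system}

Let $\xi$ be a possibly killed L\'evy process, set to $-\infty$ after its death. Its \emph{Lamperti transform} started from $z\neq0$ is
\[
z\,\e^{\xi(\tau_a)},\qquad \tau_a=\inf\Big\{s\ge0,\ |z|^\theta\int_0^s\e^{\theta\xi(r)}\dd r>a\Big\},
\]
defined for $a$ less than the lifetime $\zeta=|z|^\theta\int_0^\infty\e^{\theta\xi(r)}\dd r$. For each sign, put
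\[
\Lambda_\pm(\dd w)=\frac{\nu(\pm w)}{(1-w)^{1+\theta}}\mathbf 1_{\{w<1/2\}}\dd w,\qquad
k_\pm=\frac{\Gamma(1+2\theta)}{\Gamma(1+\theta)}\cos(\pi\theta\rho_\pm)\ \ge0,
\]
and consider the Laplace exponents
\begin{equation}\label{eq:Psi}
\Psi_\pm(q)=-k_\pm+\int\big((1-w)^q-1\big)\Lambda_\pm(\dd w),\qquad q<2\theta+1.
\end{equation}
Under $P_z$, let $Z$ be the Lamperti transform, started from $z$, of the L\'evy process with Laplace exponent $\Psi_{\sgn z}$.

The cell system starts from one cell with law $P_z$. At each jump time $b<\zeta$, this cell gives birth to a cell of initial size $Z_{b-}-Z_b$. Given the mother, the children are independent, and a child of initial size $w$ has law $P_w$. They reproduce in the same way. The \emph{signed growth-fragmentation} $\Zbf(a)$ is the multiset of sizes of the cells alive at time $a$, where a cell is alive from its birth (included) to its death (excluded).

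\begin{Rk}\label{rk:DS}
The setting of \cite{DS} is $\alpha\rho=1$. Then $k_+=0$, and the substitution $\e^y=1-w$ turns $\Psi_+$ into the exponent of \cite[Section 6.4]{DS}. The killing of negative cells, mentioned there without its value, has rate $k_-=\Gamma(1+2\theta)\sin(\pi\theta)/\Gamma(1+\theta)$.
\end{Rk}

\section{The driving process as a tilted stable process}\label{sec:tilt}

Write $\eta^z=z-S$. We quote the following result from \cite{CC} and \cite[Theorem 1]{KP}. For $z>0$, the process $\eta^z$ leaves $(0,\infty)$ by a jump. Killed at that time, it is the Lamperti transform of a killed L\'evy process $\xi^*$ whose Laplace exponent, for $-1<p<\theta$, is
\begin{equation}\label{eq:psi}
\begin{split}
\psi(p)&=\int_{-\infty}^1\big((1-w)^p-1\big)\nu(w)\dd w-\int_1^\infty\nu(w)\dd w\\
&=\frac1\pi\Gamma(1+p)\Gamma(\theta-p)\sin\big(\pi(p-\theta\rho)\big).
\end{split}
\end{equation}
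Let $\xi^\circ$ be $\xi^*$ killed in addition at its first jump below $-\ln2$. Its Laplace exponent is
\[
\psi^\circ(p)=\int_{-\infty}^{1/2}\big((1-w)^p-1\big)\nu(w)\dd w-\int_{1/2}^\infty\nu(w)\dd w,\qquad p<\theta.
\]

\begin{Lem}\label{lem:exponents}
We have $\Psi_+(q)=\psi^\circ(q-1-\theta)$ for $q<2\theta+1$, and
\begin{equation}\label{eq:cumulant}
\Psi_+(q)+\int_0^{1/2}w^q\Lambda_+(\dd w)=\psi(q-1-\theta),\qquad\theta<q<2\theta+1.
\end{equation}
\end{Lem}

\begin{proof}
Put $k=-\psi^\circ(-1-\theta)$. Subtracting the integrals gives
\[
\psi^\circ(q-1-\theta)=-k+\int\big((1-w)^q-1\big)\Lambda_+(\dd w),
\]
and the substitution $w\mapsto1-w$ gives
\[
(\psi-\psi^\circ)(q-1-\theta)=\int_{1/2}^1(1-w)^{q-1-\theta}\nu(w)\dd w=\int_0^{1/2}w^q\Lambda_+(\dd w).
\]
It only remains to show that $k=k_+$. Add the two displays at $q=1$. The contributions of $w\in(0,\frac12)$ cancel, because $(1-w)-1+w=0$. What is left is
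\[
\psi(-\theta)=-k+c_-\int_0^\infty\frac{\dd w}{w^\theta(1+w)^{1+\theta}}=-k+c_-\frac{\Gamma(1-\theta)\Gamma(2\theta)}{\Gamma(1+\theta)}.
\]
By \eqref{eq:psi} and the reflection formula,
\[
k=\frac{\Gamma(1-\theta)\Gamma(2\theta)}{\pi}\Big(\sin\big(\pi\theta(1-\rho)\big)+\sin\big(\pi\theta(1+\rho)\big)\Big)
=\frac{2\Gamma(2\theta)}{\Gamma(\theta)}\cos(\pi\theta\rho)=k_+.\qedhere
\]
\end{proof}

We write $f|_a$ for the restriction of a path or a point measure to the time interval $[0,a]$. Let $A_a$ be the set of c\`adl\`ag paths $f$ such that $|f(b)|\ge|f(b-)-f(b)|$ for all $b\in(0,a]$.

\begin{Prop}\label{prop:tilt}
For $z\ne0$, $a>0$ and every measurable $F\ge0$,
\[
\nu(z)\,E_z\big[F(Z|_a);\ a<\zeta\big]=\Eb\big[\nu(\eta^z_a)F(\eta^z|_a);\ \eta^z\in A_a\big].
\]
\end{Prop}

\begin{proof}
Changing all signs exchanges $\rho$ and $1-\rho$, so we may assume $z>0$. A jump from $r>0$ to $r(1-w)$ violates the condition defining $A_a$ exactly when $w>\frac12$. This includes the jump by which $\eta^z$ leaves $(0,\infty)$. Hence $\eta^z$, killed at the first violation, is the Lamperti transform of $\xi^\circ$.

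By Lemma \ref{lem:exponents}, the process $\exp(k_+s-(1+\theta)\xi^\circ(s))$, set to $0$ after the death of $\xi^\circ$, is a martingale with mean one. Tilting by it (the Esscher transform) turns $\xi^\circ$ into an unkilled L\'evy process with exponent $\Psi_++k_+$. Apply this change of measure at the stopping time $\tau_a$, on the event $\{\tau_a<\infty\}$. Killing the tilted process at rate $k_+$ multiplies the density by $\e^{-k_+\tau_a}$. The resulting density is $\e^{-(1+\theta)\xi^\circ(\tau_a)}=\nu(\eta^z_a)/\nu(z)$.
\end{proof}

\section{The genealogy of the blocks}\label{sec:slicing}

\subsection{Ancestors and siblings}

Let $D$ be the set of endpoints of all blocks, at all levels. Brownian motion immediately goes below its starting point, so by (B) the set $D$ is Lebesgue-null. As $D$ depends only on $y$, it contains no jump time of $x$. Thus, $\n$--a.e.,
\begin{itemize}
\item[(R1)] $x$ is continuous at every point of $D$, and the local minima of $y$ have distinct heights.
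\end{itemize}

Assume (R1) and let $I$ be a block at level $a$. For $b\in[0,a]$, the \emph{ancestor} $I_b$ is the block at level $b$ containing $I$. For $b>0$, the interval $\bigcap_{c<b}I_c$ is the component of $\{y\ge b\}$ containing $I$. Its interior points at height $b$ are local minima, so there is at most one. This interval is therefore the closure of $I_b$, or of $I_b\cup I_b'$ for an adjacent block $I'_b$ at level $b$. We call $I'_b$ the \emph{sibling} of $I_b$. Siblings share their ancestors below level $b$. Two distinct blocks at level $a$ have ancestors which are siblings, at the level given by the minimum of $y$ between them.

Put $s_I(b)=\Delta I_b$ for $b\in[0,a]$. For $b<a$ we have $I_b=\bigcup_{c>b}I_c$. Since $x$ is continuous on $D$, the path $s_I$ is c\`adl\`ag, and
\begin{equation}\label{eq:jump}
s_I(b-)-s_I(b)=\begin{cases}\Delta I'_b&\text{if $I_b$ has a sibling,}\\0&\text{otherwise.}\end{cases}
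\end{equation}
We record the siblings in the point measure $N_I=\sum_{b}\delta_{(b,\,u_{I'_b})}$.

\subsection{A many-to-one formula}

Let $N=\sum_b\delta_{(b,e_b)}$ be a Poisson measure with intensity $\dd b\,\n(\dd e)$, $b>0$. By \eqref{eq:disint} we may realise the stable process as $S_b=\sum_{c\le b}\Delta e_c$. Given $S$, the $e_b$ are then independent with laws $\gamma_{S_b-S_{b-}}$.

\begin{Prop}\label{prop:m21}
For $a>0$ and every measurable $F\ge0$, summing over the blocks at level $a$,
\[
\n\Big[\sum_I F(s_I,N_I)\Big]=\int_\R\Eb\big[\nu(\eta^z_a)\,F(\eta^z|_a,N|_a)\big]\dd z .
\]
\end{Prop}

\begin{proof}
\emph{The imaginary part.} For a block $I=(g,d)$ at level $a$, let $y_I$ be the imaginary part of $u_I$, and put $y_I^-=y(g-\cdot)$ and $y_I^+=y(d+\cdot)$. Let $B^-,B^+$ be independent Brownian motions run from $a$ until they hit $0$. We claim that, for measurable $G\ge0$,
\begin{equation}\label{eq:1d}
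n\Big[\sum_IG(y_I,y_I^-,y_I^+)\Big]=\int n(\dd e)\,\Eb\big[G(e,B^-,B^+)\big].
\end{equation}
The sum is the integral of $G(y_I,y_I^-,y_I^+)/|I|$ over the times $t$ with $y(t)>a$, where $I$ is the block containing $t$. Apply (B), and cut the two Brownian motions when they first hit $a$. By the strong Markov property, the final parts are distributed as $(B^-,B^+)$ and are independent of the initial parts. The initial parts, lowered by $a$, are Brownian motions run from $h-a$ to $0$, and $h-a$ is distributed as the same multiple of Lebesgue measure. By (B) again, $y_I$ is distributed as $R(e)\,n(\dd e)$. The factor $1/|I|=1/R(e)$ now gives \eqref{eq:1d}.

\emph{The real part.} The siblings $I'_b$ correspond to the excursions of $y_I^-$ and $y_I^+$ above their running infima, those of $y_I^-$ being reversed in time. On the right of \eqref{eq:1d} they form, by (I), a Poisson measure with intensity $\dd b\,n$. Given $y$, the increments of $x$ along the disjoint intervals $I$ and $I'_b$ are independent copies of $X$. Marking the Poisson measure with these copies, we get
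\begin{equation}\label{eq:2d}
\n\Big[\sum_IG(\Delta I,N_I)\Big]=\int_\R\nu(v)\,\Eb\big[G(v,N|_a)\big]\dd v .
\end{equation}

\emph{The sizes add up.} We check that, $\n$--a.e.,
\begin{equation}\label{eq:sum}
s_I(c)=\Delta I+\sum_{c<b\le a}\Delta I'_b,\qquad 0\le c\le a.
\end{equation}
The series converges absolutely by \eqref{eq:2d}, so both sides are right-continuous and we may fix $c$. A point of $I_c\setminus I$ lies in $D$ or in $I'_b$, where $b\in(c,a]$ is the minimum of $y$ between this point and $I$. So the disjoint intervals appearing on the right of \eqref{eq:sum} fill $I_c$ up to a null set. Given $y$, the difference between $s_I(c)$ and a partial sum is distributed as $X_r$, where $r$ is the length not yet filled. As $r\to0$ this tends to $0$ in probability, which proves \eqref{eq:sum}.

Consequently, in \eqref{eq:2d} the path $s_I$ corresponds to $(v+S_a-S_c)_{c\le a}$. The translation $z=v+S_a$ turns this path into $\eta^z|_a$, and $\nu(v)$ into $\nu(\eta^z_a)$.
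\end{proof}

Call $u$ \emph{regular} if it satisfies (R1) and
\begin{itemize}
\item[(R2)] $\inf|s_I|>0$ for every block $I$, and no two siblings have the same size in absolute value.
\end{itemize}

\begin{Lem}\label{lem:regular}
For every $z\neq0$, the excursion $u$ is regular $\gamma_z$--a.s.
\end{Lem}

\begin{proof}
Regularity is invariant under scaling, so by \eqref{eq:disint} and \eqref{eq:scaling} it is enough to argue under $\n$. Given $y$, there are countably many pairs of siblings, and in each pair the sizes are independent and have densities. This excludes ties.

Every block contains a block at a positive rational level, so for the first assertion we may fix the level $a$. By Proposition \ref{prop:m21}, it suffices that the closure of $S([0,a])$ be Lebesgue-null. This holds because $S$ is the absolutely convergent sum of its jumps: cutting $[0,a]$ at finitely many jump times makes the total oscillation on the pieces as small as we like.
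\end{proof}

\subsection{The locally largest cell}

Let $u$ be regular and let $I$ be a block at level $a$. A \emph{turn} of $I$ is a level $b\in(0,a]$ at which $I_b$ has a sibling and $|\Delta I_b|<|\Delta I'_b|$. The \emph{generation} of $I$ is its number of turns. It is finite, because by \eqref{eq:jump} each turn is a jump of the c\`adl\`ag path $s_I$ whose absolute value exceeds $\inf|s_I|>0$.

Of two siblings, exactly one has a turn at their common level. So each level has at most one block of generation $0$. Ancestors of such a block have generation $0$, and so does $(0,R)$. Moreover, if a block at level $a$ has generation $0$, then any higher block inside it has finitely many turns, all above $a$. Its ancestors at levels slightly above $a$ therefore have generation $0$. Hence the levels with a block of generation $0$ form an interval $[0,\zeta)$.

Let $\Xi(a)$, $a<\zeta$, be the size of this block. We call $\Xi$ the \emph{locally largest cell} of $u$. If the block of generation $0$ at level $b$ has a sibling $J$, we call $u_J$ a \emph{child} of $u$, born at level $b$. Let $M=\sum\delta_{(b,u_J)}$ be the point measure of the children. By \eqref{eq:jump} and (R2), the birth levels are the jump times of $\Xi$, and the child born at $b$ has size $\Xi(b-)-\Xi(b)$.

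Children are regular, so we may iterate. Each descendant of $u$ has its own locally largest cell, which we start at the level in $u$ where that descendant is born. These cells, together with $\Xi$, are the \emph{cells of $u$}.

\begin{Lem}\label{lem:cells}
If $u$ is regular, then for all $a\ge0$, $\Xbf(a)$ is the multiset of sizes of the cells of $u$ alive at level $a$.
\end{Lem}

\begin{proof}
Let $I$ have generation $m\ge1$, and let $b$ be its first turn. Then $I'_b$ has generation $0$, so $u_{I_b}$ is a child of $u$. Within this child, $I$ is a block of generation $m-1$. Conversely, a block of generation $m-1$ in a child born at $b$ is a block of generation $m$ in $u$, with first turn $b$. By induction on $m$, the blocks of generation $m$ at level $a$ correspond one-to-one, with the same sizes, to the cells of the $m$-th generation alive at level $a$. Every block has finite generation, which concludes the proof.
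\end{proof}

\begin{Prop}\label{prop:eve}
Let $z\ne0$. Under $\gamma_z$, the cell $\Xi$ has law $P_z$. Given $\Xi$, the children are independent, and the child born at $b$ has law $\gamma_{\Xi(b-)-\Xi(b)}$.
\end{Prop}

\begin{proof}
Let $Q_z$ be the law that the statement claims for $(\Xi,M)$. A block $I$ at level $a$ has generation $0$ exactly when $s_I\in A_a$, and then $(s_I,N_I)=(\Xi|_a,M|_a)$. So for $a>0$ and measurable $F\geq0$, Proposition \ref{prop:m21} gives
\begin{align*}
\n\big[F(\Xi|_a,M|_a);\ a<\zeta\big]
&=\int_\R\Eb\big[\nu(\eta^z_a)F(\eta^z|_a,N|_a);\ \eta^z\in A_a\big]\dd z\\
&=\int_\R\nu(z)\,Q_z\big[F(\Xi|_a,M|_a);\ a<\zeta\big]\dd z .
\end{align*}
For the second equality, recall that given $\eta^z$ the atoms of $N$ are independent with laws $\gamma_{\eta^z_{b-}-\eta^z_b}$, and apply Proposition \ref{prop:tilt}.

The events $\{(\Xi|_a,M|_a)\in\cdot\,,\ a<\zeta\}$, $a>0$, form a generating $\pi$--system. Among them, the events $\{|\Xi(0)|>a,\ a<\zeta\}$ have finite measure and exhaust the space as $a\downarrow0$. Hence $(\Xi,M)$ is distributed under $\n$ as $\int\nu(z)Q_z\,\dd z$. Since $\Xi(0)=\Delta u$, comparison with \eqref{eq:disint} proves the claim for almost every $z$, and so for at least one $z$ of each sign. The laws $Q_z$ obey the same scaling \eqref{eq:scaling} as the laws $\gamma_z$, so the claim holds for every $z\neq 0$.
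\end{proof}

\section{The growth-fragmentation of the sizes}\label{sec:main}

In the growth-fragmentations of \cite{Ber,BBCK}, cells are positive and only negative jumps are births. Suppose that the cells are Lamperti transforms, as in Section \ref{sec:setup}, of a L\'evy process with Laplace exponent $\Psi$ and L\'evy measure $\Pi$. In the convention of \cite{BBCK}, the self-similarity parameter is then $-\theta$, and the \emph{cumulant function} is
\[
\kappa(q)=\Psi(q)+\int_{(-\infty,0)}(1-\e^y)^q\,\Pi(\dd y).
\]
When $\kappa$ takes a negative value, the pair $(\kappa,-\theta)$ characterises the law of the growth-fragmentation (\cite[Theorem 1.2]{Shi}, \cite[Section 5]{BBCK}). The distinguished family of \cite{BBCK} is given by the pairs $(\kappa_\theta,-\theta)$, where
\[
\kappa_\theta(q)=\frac{\cos(\pi(q-\theta))}{\sin(\pi(q-2\theta))}\cdot\frac{\Gamma(q-\theta)}{\Gamma(q-2\theta)},\qquad\theta<q<2\theta+1.
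\]
Let $\Xbf^+(a)$ be the multiset of sizes of the blocks $I$ at level $a$ such that $s_I>0$ on $[0,a]$.

\begin{Thm}\label{thm:main}
Let $z\neq0$.
\begin{enumerate}
\item Under $\gamma_z$, the process $(\Xbf(a),a\ge0)$ has the law of the signed growth-fragmentation $(\Zbf(a),a\ge0)$ started from $z$.
\item If $z>0$, then $\Xbf^+$ is a growth-fragmentation with self-similarity parameter $-\theta$ and cumulant function
\[
\kappa(q)=-\frac1\pi\Gamma(q-\theta)\Gamma(2\theta+1-q)\sin\big(\pi(q-\theta-\theta\rho)\big),\qquad\theta<q<2\theta+1.
\]
If moreover $X$ is spectrally negative, so that $\frac12<\theta<1$, then $\kappa=\kappa_\theta$ and $\Xbf^+$ is the growth-fragmentation of \cite{BBCK}.
\end{enumerate}
\end{Thm}

\begin{proof}
(i) Apply Proposition \ref{prop:eve} to $u$, then to its children, and so on. By induction on $m$, given the cells of the generations before $m$, the descendants of generation $m$ are independent, and one of size $w$ has law $\gamma_w$. Their locally largest cells are therefore conditionally independent with laws $P_w$. Thus the cells of $u$ form the cell system of Section \ref{sec:setup}, and Lemmas \ref{lem:regular} and \ref{lem:cells} give the claim.

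(ii) A cell keeps its sign, so $\Xbf^+$ is obtained by deleting the negative cells with their descendants. The remaining cells have laws $P_w$ with $w>0$, and give birth exactly at their negative jumps. The cumulant function is the left-hand side of \eqref{eq:cumulant}, so it equals $\psi(q-1-\theta)$. By \eqref{eq:psi}, this is the stated formula. If $X$ is spectrally negative, then $\theta\rho=\frac12$ and
\[
\kappa(q)=\frac1\pi\Gamma(q-\theta)\Gamma(2\theta+1-q)\cos\big(\pi(q-\theta)\big).
\]
This function is negative at $q=\theta+1$, and it equals $\kappa_\theta(q)$ by the reflection formula.
\end{proof}

\end{document}
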